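\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the quadratic operator relations\\
for spin-1/2 Richardson-Gaudin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimo and Faribault showed that the square of each conserved charge $R_i$ of a
spin-1/2 XYZ Richardson-Gaudin model in a magnetic field is a constant plus a
linear combination of the other charges. We give a short proof which uses
neither the Gaudin equations nor a parametrisation of their solutions. It rests
on one observation: an operator which commutes with all the charges and acts
trivially on one spin is a constant. It is therefore enough to match the terms
of $R_i^2$ which contain spin $i$, and then to take a trace. For non-zero
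couplings, the argument also shows exactly when the relations hold in the
presence of vanishing field components.
\end{abstract}

\section{Introduction}

The spectrum of many Gaudin models can be found from quadratic equations whose
unknowns are the eigenvalues of the conserved charges. This formulation goes
back to Babelon and Talalaev \cite{BT} and underlies efficient numerical solvers
\cite{FESG}. For spins-1/2 the equations come from identities between the
charges themselves, as was noticed by Claeys, De Baerdemacker and Van Neck for
an XXZ model \cite{CDV} and by Links for the XXX model \cite{Links}.

The general result is due to Dimo and Faribault \cite{DF}, who deduced such
identities for XYZ Richardson-Gaudin (RG) models from the commutativity of the
charges. They expand $[R_i,R_j]$ and $R_i^2$ completely in Pauli matrices, list
four families of matching conditions, and verify them with the help of the
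three-spin Gaudin equations. Links's proof for the XXX model is also a complete
expansion of the square. The argument of \cite{DF} divides by the components of
the magnetic field. The need for non-zero components was made explicit in
\cite{CDDF}, where the admissible couplings were also parametrised. Skrypnyk
\cite{Skr} has since interpreted and generalised these results in terms of
classical $r$-matrices.

The present work shows that most of the expansion is unnecessary. Once the terms
containing spin $i$ agree on the two sides of the relation, commutativity forces
all the other non-constant terms to agree. We never expand a double sum over
spins or write an identity involving three spins. The mechanism, in which
information about one spin passes to its neighbours through the couplings, is
familiar from the local control of spin networks \cite{BBBG} and from uniqueness
proofs for steady states of boundary-driven chains \cite{Prosen}. Our
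contribution is its use to prove the quadratic relations. No priority is claimed
for the relations or for the class of models which obey them.

Section \ref{models} introduces the models and a two-spin constraint on their
parameters. Section \ref{square} finds the part of $R_i^2$ which contains spin
$i$, and section \ref{proof} completes the proof. Two supplements follow, on
which the proof does not depend: section \ref{bethe} shows that the resulting
Bethe equations have no spurious solutions, and section \ref{known} treats
examples.

\section{The models and a two-spin constraint}
\label{models}

Consider $N$ spins-1/2 and $N$ mutually commuting charges
\begin{equation}
R_i=\sum_{\alpha=x,y,z}\sigma_i^\alpha A_i^\alpha ,
\qquad
A_i^\alpha=B_i^\alpha+\sum_{j\ne i}\Gamma_{ij}^\alpha\,\sigma_j^\alpha .
\label{charges}
\end{equation}
The fields $B_i^\alpha$ and couplings $\Gamma_{ij}^\alpha$ may be complex, and
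no symmetry between $\Gamma_{ij}^\alpha$ and $\Gamma_{ji}^\alpha$ is assumed.
Throughout, $(\alpha,\beta,\gamma)$ is a permutation of $(x,y,z)$.

Two coupling terms commute unless they share exactly one spin, in which case
their commutator is a multiple of a product of Pauli matrices on three different
spins. The $\sigma_i^\beta\sigma_j^\alpha$ term of $[R_i,R_j]$ therefore comes
only from commutators of a field term with a coupling term. It equals
\[
B_i^\gamma\Gamma_{ji}^\alpha\,[\sigma_i^\gamma,\sigma_i^\alpha]\,\sigma_j^\alpha
+B_j^\gamma\Gamma_{ij}^\beta\,\sigma_i^\beta\,[\sigma_j^\beta,\sigma_j^\gamma],
\]
and its vanishing gives the known constraint \cite{DF}
\begin{equation}
B_i^\gamma\Gamma_{ji}^\alpha+B_j^\gamma\Gamma_{ij}^\beta=0
\qquad (i\ne j).
\label{twospin}
\end{equation}

\section{The square of a conserved charge}
\label{square}

Fix $i$. We look for constants $C_{ij}$ such that
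\begin{equation}
D=R_i^2-\sum_{j\ne i}C_{ij}R_j
\label{defD}
\end{equation}
is a multiple of the identity. For the moment we only ask that $D$ act trivially
on spin $i$.

Every operator has a unique expansion $X_0+\sum_\alpha\sigma_i^\alpha X_\alpha$
in which $X_0$ and the $X_\alpha$ act trivially on spin $i$. We write
$X\equiv Y$ when $X-Y$ acts trivially on spin $i$, that is, when the three
$\sigma_i^\alpha$ have the same coefficients in $X$ as in $Y$. For example,
\begin{equation}
R_j\equiv\sum_\alpha\Gamma_{ji}^\alpha\,\sigma_i^\alpha\sigma_j^\alpha
\qquad (j\ne i).
\label{Rj}
\end{equation}
The $A_i^\alpha$ act trivially on spin $i$, and
$\sigma^\beta\sigma^\gamma=-\sigma^\gamma\sigma^\beta=\ii\sigma^\alpha$ for the
three cyclic permutations $(\alpha,\beta,\gamma)$. Hence
\begin{equation}
R_i^2=\sum_\alpha (A_i^\alpha)^2
+\ii\sum_{\mathrm{cyclic}}\sigma_i^\alpha\,[A_i^\beta,A_i^\gamma]
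\;\equiv\;
-2\sum_{j\ne i}\sum_{\mathrm{cyclic}}
\Gamma_{ij}^\beta\Gamma_{ij}^\gamma\,\sigma_i^\alpha\sigma_j^\alpha .
\label{Rsquare}
\end{equation}
Comparing (\ref{Rj}) with (\ref{Rsquare}), we see that $D\equiv0$ if and only if
\begin{equation}
C_{ij}\Gamma_{ji}^\alpha=-2\,\Gamma_{ij}^\beta\Gamma_{ij}^\gamma
\qquad\text{for all $j\ne i$ and all $\alpha$.}
\label{match}
\end{equation}
This is one of the four families of conditions in \cite{DF}, and the only one we
shall have to check.

\section{From integrability to quadraticity}
\label{proof}

Assume first that all the couplings are non-zero. Then (\ref{match}) has a
solution exactly when, for each $j$, the three ratios
$c_\alpha=-2\Gamma_{ij}^\beta\Gamma_{ij}^\gamma/\Gamma_{ji}^\alpha$ are equal.
If $B_j^\gamma\ne0$, equation (\ref{twospin}) gives
\begin{equation}
c_\alpha=2B_i^\gamma\Gamma_{ij}^\gamma/B_j^\gamma=c_\beta .
\label{ratios}
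\end{equation}
Two non-zero components of $\vec B_j$ are thus enough to make all three ratios
equal.

Now let the $C_{ij}$ solve (\ref{match}), so that $D$ acts trivially on spin
$i$. As a polynomial in the charges, $D$ commutes with each of them. For
$j\ne i$, equation (\ref{Rj}) then gives
\begin{equation}
0=[R_j,D]\equiv\sum_\alpha\Gamma_{ji}^\alpha\,\sigma_i^\alpha\,
[\sigma_j^\alpha,D].
\label{key}
\end{equation}
Each $[\sigma_j^\alpha,D]$ acts trivially on spin $i$, so it vanishes by
uniqueness of the expansion. Thus $D$ commutes with the Pauli matrices of every
spin, and is a constant $K_i$. Since the $R_j$ are traceless,
$K_i=2^{-N}\tr R_i^2$. This is the sum of the squared coefficients of $R_i$,
because products of Pauli matrices on distinct spins are orthonormal for the
normalised trace. The proof for non-zero couplings is complete.

The setting of \cite{DF}, where all field components are non-zero, also allows
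vanishing couplings, and the same argument covers them. In that setting
(\ref{twospin}) says that $\Gamma_{kl}^\beta=0$ if and only if
$\Gamma_{lk}^\alpha=0$, for all $\alpha\ne\beta$. The six couplings of a pair of
spins are therefore all zero or all non-zero. For an uncoupled pair, $C_{ij}=0$
solves (\ref{match}). Step (\ref{key}) shows that if $D$ acts trivially on a
spin, then it acts trivially on every spin coupled to that one. Since
(\ref{defD}) contains only spins joined to $i$ by a chain of coupled pairs, $D$
is again the constant $K_i$.

We have proved the following statement, whose case (a) is the theorem of
\cite{DF} with its hypothesis on the fields written out.

\begin{theorem}
Let the charges (\ref{charges}) commute, and assume one of the following:
\begin{enumerate}
\item[(a)] all field components are non-zero;
\item[(b)] all couplings are non-zero, and for all $i\ne j$ the ratio
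$\Gamma_{ij}^\beta\Gamma_{ij}^\gamma/\Gamma_{ji}^\alpha$ is independent of
$\alpha$. The second requirement is automatic if each $\vec B_j$ has at least
two non-zero components.
\end{enumerate}
Then, for every $i$,
\begin{equation}
R_i^2=\sum_{j\ne i}C_{ij}R_j+K_i,
\qquad
K_i=\sum_\alpha (B_i^\alpha)^2+\sum_\alpha\sum_{j\ne i}(\Gamma_{ij}^\alpha)^2,
\label{main}
\end{equation}
where
\begin{equation}
C_{ij}=-2\,\frac{\Gamma_{ij}^\beta\Gamma_{ij}^\gamma}{\Gamma_{ji}^\alpha}
=2\,\frac{B_i^\gamma\Gamma_{ij}^\gamma}{B_j^\gamma},
\label{Cij}
\end{equation}
each expression being valid whenever its denominator is non-zero.
\end{theorem}

Hypothesis (b) asks only that the first expression in (\ref{Cij}) be well
defined, and it permits any number of vanishing field components. For non-zero
couplings it cannot be weakened: a relation $R_i^2=\sum_{j\ne i}C_{ij}R_j+K_i$,
with any constants at all, implies $D\equiv0$ and hence (\ref{match}).

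\section{Quadratic Bethe equations}
\label{bethe}

Applying (\ref{main}) to a common eigenvector shows that every joint eigenvalue
$r=(r_1,\dots,r_N)$ of the charges satisfies
\begin{equation}
r_i^2=\sum_{j\ne i}C_{ij}r_j+K_i ,\qquad i=1,\dots,N .
\label{BE}
\end{equation}
These are the Bethe equations of \cite{DF}. The converse, that every solution is
a joint eigenvalue, is stated there without proof. We prove it for the models of
the theorem with real parameters and with $\vec B_i\ne0$ for all $i$. The
argument uses the large-field limit, as Links does for the XXX model
\cite{Links}.

Multiply all fields by a real number $t$. This multiplies the two-spin terms of
$[R_i,R_j]$ by $t$ and leaves the three-spin terms unchanged, so the charges
$R_i(t)$ still commute. Condition (\ref{match}) is unaffected. The proof above
therefore gives (\ref{main}) for every $t$, with the same $C_{ij}$ and with
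$K_i$ polynomial in $t$.

Choose $u\in\mathbb R^N$ such that the $2^N$ sums $\sum_i\pm u_i|\vec B_i|$ are
distinct, which excludes finitely many hyperplanes. Put
$H(t)=\sum_i u_iR_i(t)$. Let $v(r)$ be the column of the $2^N$ square-free
monomials in $r_1,\dots,r_N$; it is non-zero because one entry is $1$. Replacing
a square by the right-hand side of (\ref{BE}) lowers the degree. Repeated
replacement thus produces a $2^N\times2^N$ matrix $M(t)$, polynomial in $t$,
such that
\begin{equation}
M(t)\,v(r)=(u\cdot r)\,v(r)
\qquad\text{for every solution $r\in\mathbb C^N$ of (\ref{BE}).}
\label{mult}
\end{equation}
In particular, every eigenvalue of $H(t)$ is an eigenvalue of $M(t)$. For large
$t$ there are $2^N$ distinct ones, since
$H(t)/t\to\sum_i u_i\,\vec B_i\cdot\vec\sigma_i$. The characteristic polynomials
of $H(t)$ and $M(t)$ then agree for large $t$. Being polynomial in $t$, they
agree for all $t$.

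Now fix $t$ and a solution $r$. By (\ref{mult}), $u\cdot r$ is an eigenvalue of
$H(t)$, so $u\cdot(r-r')=0$ for some joint eigenvalue $r'$. If $r$ were not
itself a joint eigenvalue, we could violate this by choosing $u$ outside
finitely many further proper subspaces. The solutions of (\ref{BE}) are
therefore exactly the joint eigenvalues, for every real $t$.

Moreover, the discriminant of the characteristic polynomial of $H(t)$ is a
non-zero polynomial in $t$. Except at finitely many field strengths, each
solution thus labels a single eigenstate. Exceptions do occur, as the $SU(2)$
multiplets of the XXX model at $t=0$ show.

\section{Known models}
\label{known}

The ratios of section \ref{proof} can be written as
$c_\alpha=-2\Gamma_{ij}^x\Gamma_{ij}^y\Gamma_{ij}^z/
(\Gamma_{ij}^\alpha\Gamma_{ji}^\alpha)$. For commuting charges with non-zero
couplings, the quadratic relations therefore hold if and only if
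\begin{equation}
\Gamma_{ij}^x\Gamma_{ji}^x=\Gamma_{ij}^y\Gamma_{ji}^y=\Gamma_{ij}^z\Gamma_{ji}^z
\qquad\text{for all } i\ne j.
\label{criterion}
\end{equation}
Both examples in \cite{DF} have vanishing field components. Case (b) covers them
directly, without a limit.

\subsection{The XXX model}

For $\Gamma_{ij}^\alpha=1/[2(\epsilon_i-\epsilon_j)]$ and $\vec B_i=(0,0,B)$,
condition (\ref{criterion}) holds by isotropy. For every $B$, including $B=0$,
\[
R_i^2=\sum_{j\ne i}\frac{R_j}{\epsilon_i-\epsilon_j}+B^2
+\frac34\sum_{j\ne i}\frac{1}{(\epsilon_i-\epsilon_j)^2}.
\]
This is the identity of \cite{Links}, written for traceless charges.

\subsection{The XXZ model of a $p+ip$ superconductor}

The traceless charges of the model in \cite{CDV} have
\[
\Gamma_{ij}^x=\Gamma_{ij}^y
=-\frac G2\,\frac{\epsilon_i\epsilon_j}{\epsilon_i^2-\epsilon_j^2},
\qquad
\Gamma_{ij}^z=-\frac G2\,\frac{\epsilon_j^2}{\epsilon_i^2-\epsilon_j^2},
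\qquad
\vec B_i=\Bigl(\frac{\lambda}{\epsilon_i},\,0,\,\frac12\Bigr).
\]
All three products in (\ref{criterion}) equal
$-G^2\epsilon_i^2\epsilon_j^2/[4(\epsilon_i^2-\epsilon_j^2)^2]$. Hence
(\ref{main}) holds, with
$C_{ij}=2\Gamma_{ij}^z=-G\epsilon_j^2/(\epsilon_i^2-\epsilon_j^2)$.

\subsection{Skew-symmetric anisotropic models}

If $\Gamma_{ji}^\alpha=-\Gamma_{ij}^\alpha$, condition (\ref{criterion})
requires $(\Gamma_{ij}^\alpha)^2$ to be independent of $\alpha$. This accounts
for the exclusion of the elliptic Gaudin model noted in \cite{CDDF}. An
elementary example is
\[
R_1=B\sigma_1^z+\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y+2\sigma_1^z\sigma_2^z,
\qquad
R_2=B(\sigma_1^z+\sigma_2^z)-R_1 .
\]
These charges commute, because $R_1$ conserves $\sigma_1^z+\sigma_2^z$, but they
violate (\ref{criterion}). Commutativity alone is therefore insufficient, even
with one non-zero field component, and a hypothesis such as (a) or (b) is
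needed in any statement of the theorem.

\section{Conclusion}

The quadratic relations of spin-1/2 RG models follow from the part of $R_i^2$
which contains spin $i$. This part fixes the coefficients $C_{ij}$, the
commutator (\ref{key}) makes the remainder a constant, and a trace gives its
value. The same steps apply to XXX, XXZ and XYZ couplings. The magnetic field
serves only to guarantee that the three expressions for $C_{ij}$ agree, and the
relations persist without it whenever they do.

\end{document}
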